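\documentclass[a4paper,10pt]{article}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rd}{\,\mathrm{d}}

\title{Non-Poissonian correlations of $\alpha n^d$ mod $1$\\ for badly approximable $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudnick and Sarnak conjectured that $\alpha n^d$ mod $1$ has Poisson statistics whenever $d\ge2$ and $\alpha$ is badly approximable. We show that, as a statement about correlation functions, this is false in every degree. For the badly approximable number $\sum_{j\ge0}2^{-2^j}$, the $\ell$-point correlation is non-Poissonian for all $d\ge3$ and $\ell\ge3$, and for $d=2$ and $\ell\ge4$.

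In the same range the Diophantine counterexamples have Hausdorff dimension at least $1-1/\ell$. For large $d$ and $\ell$, so do the badly approximable ones. The proofs combine a criterion involving $\|\alpha r^d\|$ with folded continued fractions and an energy estimate. The conjecture for the nearest neighbor spacing distribution is not decided here.
\end{abstract}

\section{Introduction}

\subsection{Correlations of monomials mod $1$}

Let $d\ge2$ be an integer, let $\alpha$ be real, and write $\cX_\alpha^d$ for the sequence
\[
x(n):=\alpha n^d \bmod 1,\qquad n\ge1 .
\]
For $\ell\ge2$ and $f\in C_c^\infty(\R^{\ell-1})$ put
\begin{equation}\label{eq:corr}
R_\ell^N(\cX_\alpha^d,f):=\frac1N\sum_{\mathbf n\in[N]^\ell}^{*}\ \sum_{\mathbf k\in\Z^{\ell-1}}
f\big(N(x(n_1)-x(n_2)+k_1),\dots,N(x(n_{\ell-1})-x(n_\ell)+k_{\ell-1})\big),
\end{equation}
the starred sum running over tuples with distinct entries. The $\ell$-point correlation is called \emph{Poissonian} if \eqref{eq:corr} tends to $\int f$ for every $f$, as it would for independent uniform points.

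Call $\alpha$ \emph{badly approximable} if $\inf_{q\ge1}q\|q\alpha\|>0$, and \emph{Diophantine} if $\inf_{q\ge1}q^{1+\varepsilon}\|q\alpha\|>0$ for every $\varepsilon>0$. Rudnick and Sarnak \cite{RS} proved that the pair correlation is Poissonian for almost all $\alpha$, and they conjectured Poisson statistics for every badly approximable $\alpha$. For $d=\ell=2$ the conjecture is established in the recent preprint \cite{PC}. For higher orders, Lutsko, Rome and Technau gave the following evidence.

\begin{theorem}[\cite{LRT}]\label{thm:LRT}
Let $\ell\ge3$ and let $d$ be sufficiently large in terms of $\ell$. Then $\cX_\alpha^d$ has Poissonian $\ell$-point correlation for almost all $\alpha$, and for a set of badly approximable $\alpha$ of Hausdorff dimension $1$.
\end{theorem}

One would like to extend this to all badly approximable $\alpha$. Our main result is that this is impossible, whatever the degree. We assume
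\begin{equation}\label{eq:range}
\ell(d-1)\ge 2d ,
\end{equation}
which means that either $d\ge3$ and $\ell\ge3$, or $d=2$ and $\ell\ge4$. Equality holds only for $(d,\ell)=(3,3)$ and $(2,4)$. Let $\cB_K$ be the compact set of irrationals in $(0,1)$ with all partial quotients at most $K$.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:range} holds, and let $\kappa$ be the badly approximable number
\[
\kappa:=\sum_{j\ge0}2^{-2^j}.
\]
Then the $\ell$-point correlation of $\cX_\kappa^d$ is not Poissonian. If \eqref{eq:range} is strict, $f\ge0$ and $f(\mathbf 0)>0$, then moreover:
\begin{enumerate}
\item[(a)] $R_\ell^N(\cX_\kappa^d,f)\gg N^{\frac{\ell(d-1)}{2d}-1}$ for infinitely many $N$;
\item[(b)] for each $K\ge2$, we have $\limsup_N R_\ell^N(\cX_\alpha^d,f)=\infty$ for all $\alpha$ in a residual subset of $\cB_K\cap[0,1/2]$.
\end{enumerate}
\end{theorem}

Together with \cite{PC}, this decides the correlation form of the conjecture in all cases except the triple correlation of $\alpha n^2$ and the pair correlation in degree $d\ge3$. It also shows that $\kappa n^2$ has Poissonian pair correlation but non-Poissonian four-point correlation.

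The closest earlier result is due to Rudnick, Sarnak and Zaharescu \cite[Theorem 2]{RSZ}. They discovered that large square factors in the denominators of rational approximations can make the five-point correlation of $\alpha n^2$ unbounded. For this reason they restricted their own conjecture to $\alpha$ with almost square-free convergent denominators. The mechanism used here is theirs, carried over to $d$-th powers. We show that it already affects the triple correlation, and that it occurs within the badly approximable numbers, on large sets.

To measure these sets, let $\cE(d,\ell)$ consist of the $\alpha$ for which the $\ell$-point correlation of $\cX_\alpha^d$ is not Poissonian. Define
\begin{equation}\label{eq:tau}
\tau=\tau(d,\ell):=1+\frac{d+1}{\ell-1},
\end{equation}
so that \eqref{eq:range} is equivalent to $\tau\le d$.

\begin{theorem}\label{thm:dim}
\begin{enumerate}
\item[(a)] If $\tau\le d$, then the Diophantine elements of $\cE(d,\ell)$ form a set of Hausdorff dimension at least $1-1/\ell$.
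\item[(b)] If $\tau<d/8$, then so do the badly approximable elements of $\cE(d,\ell)$.
\end{enumerate}
\end{theorem}

This gives a counterpart to the second assertion of Theorem \ref{thm:LRT}.

\begin{corollary}\label{cor:full}
Fix $d\ge9$. The badly approximable $\alpha$ for which some correlation of $\cX_\alpha^d$ is not Poissonian form a set of Hausdorff dimension $1$.
\end{corollary}

\begin{proof}
As $\ell\to\infty$ we have $\tau(d,\ell)\to1<d/8$. Thus Theorem \ref{thm:dim}(b) applies for all large $\ell$.
\end{proof}

\subsection{Approximation with power denominators}

Both theorems rest on the following criterion, which holds for all $d,\ell\ge2$.

\begin{theorem}\label{thm:criterion}
Let $L:=\liminf_{r\to\infty}r^{\tau(d,\ell)}\|\alpha r^d\|$. If $L<\infty$, then $\alpha\in\cE(d,\ell)$. If $L=0$, then $\limsup_N R_\ell^N(\cX_\alpha^d,f)=\infty$ for every $f\ge0$ with $f(\mathbf 0)>0$.
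\end{theorem}

Bad approximability guarantees only $\|\alpha r^d\|\gg r^{-d}$. We shall see that this order of magnitude is attained, which explains the range \eqref{eq:range}. The set of all real $\alpha$ with $L<\infty$ has dimension $(d+1)/(d+\tau)=1-1/\ell$, by a theorem of Borosh and Fraenkel \cite{BF}. The content of Theorem \ref{thm:dim} is that no dimension is lost on imposing the Diophantine conditions.

\begin{remark}
The pair correlation theorem of \cite{PC} allows any irrationality exponent below $3$. This range cannot persist for $d\ge3$. Indeed, let $k_j=\lfloor(2+2/d)^j\rfloor$. By Bugeaud \cite{Bu}, the number $\alpha=2\sum_{j\ge1}3^{-k_j}$ has irrationality exponent $2+2/d$. For $r=3^{\lceil k_j/d\rceil}$ we have $\|\alpha r^d\|\ll3^{k_j-k_{j+1}}\ll r^{-d-2}$. Since $\tau(d,2)=d+2$, it follows that $\alpha\in\cE(d,2)$.
\end{remark}

\subsection{Nearest neighbor spacing distribution}

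In \cite{LRT}, Poissonian correlations are converted into Taylor approximations of the exponential gap law. By Theorem \ref{thm:main}, the input to that argument is false for some badly approximable $\alpha$. In terms of gaps, the failure takes the following form.

\begin{corollary}\label{cor:gaps}
Let $d\ge2$. For infinitely many $N$, the first $N$ points of $\cX_\kappa^d$ have $\gg N^{(d-1)/(2d)}$ consecutive gaps of total length at most $1/N$.
\end{corollary}

This is proved along with Theorem \ref{thm:main}(a). These runs contain $o(N)$ gaps, so they do not affect the limiting gap distribution. Our results therefore neither prove nor disprove that the gaps are exponentially distributed.

\subsection{Further directions}

By Theorem \ref{thm:criterion}, Poissonian correlations of all orders require
\begin{equation}\label{eq:necessary}
\|\alpha r^d\|\gg_\varepsilon r^{-1-\varepsilon}\qquad\text{for every }\varepsilon>0 .
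\end{equation}
Almost every $\alpha$ satisfies \eqref{eq:necessary}, by the Borel--Cantelli lemma. It is natural to ask whether \eqref{eq:necessary} is sufficient when $\alpha$ is Diophantine. We have not been able to prove even the metric consequence of this, namely that for one fixed $d$ all correlations are Poissonian for almost all $\alpha$.

The restriction $\tau<d/8$ in Theorem \ref{thm:dim}(b) comes from the rate of Fourier decay that we use for measures on $\cB_K$. We expect the conclusion to hold whenever $\tau\le d$.

\subsection*{Notation}

We write $[N]=\{1,\dots,N\}$, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The distance from $x$ to $\Z$ is $\|x\|$. For a finite measure $\nu$ on $\T$ we put $\widehat\nu(u)=\int e(-ux)\rd\nu(x)$, and we use the same convention for functions on $\T$ or $\R$. The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meaning. Implied constants may depend on $d$, $\ell$ and on fixed numbers, test functions and measures.

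\medskip
\textbf{Plan of the paper:} Section \ref{s:criterion} contains the proof of Theorem \ref{thm:criterion}. The badly approximable examples of Theorem \ref{thm:main} are constructed in Section \ref{s:main}. Section \ref{s:dim} treats Hausdorff dimension.

\section{Proof of Theorem \ref{thm:criterion}}\label{s:criterion}

If $\|\alpha r^d\|$ is small, then the multiples of $r$ produce a cluster near the origin.

\begin{lemma}\label{lem:cluster}
Let $r\ge1$ and $M\ge\ell$ be integers, put $N=rM$, and suppose that $rM^{d+1}\|\alpha r^d\|\le\sigma$. Then $x(r),x(2r),\dots,x(Mr)$ lie in an arc of length $\sigma/N$. Moreover, for $f\ge0$,
\[
R_\ell^N(\cX_\alpha^d,f)\ge\frac{(M-1)(M-2)\cdots(M-\ell+1)}{r}\,\min_{[-\sigma,\sigma]^{\ell-1}}f .
\]
\end{lemma}

\begin{proof}
Write $\alpha r^d=a+\beta$ with $a\in\Z$ and $|\beta|=\|\alpha r^d\|$. Then $x(rm)\equiv\beta m^d \pmod 1$. For $m\le M$ these numbers lie between $0$ and $\beta M^d$, and $N|\beta|M^d\le\sigma$. Each of the $M(M-1)\cdots(M-\ell+1)$ tuples of distinct multiples of $r$ in $[N]$ therefore contributes to \eqref{eq:corr} a value of $f$ at a point of $[-\sigma,\sigma]^{\ell-1}$. All other terms are non-negative.
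\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix $C>L$ and $\lambda>0$. There are infinitely many $r$ with $\|\alpha r^d\|\le Cr^{-\tau}$. For these, take $M=\lfloor\lambda r^{1/(\ell-1)}\rfloor$. By \eqref{eq:tau},
\[
rM^{d+1}\|\alpha r^d\|\le C\lambda^{d+1}=:\sigma .
\]
Lemma \ref{lem:cluster} now gives, for every $f\ge0$,
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}R_\ell^N(\cX_\alpha^d,f)\ge\lambda^{\ell-1}\min_{[-\sigma,\sigma]^{\ell-1}}f .
\end{equation}

Suppose that $L<\infty$, and choose $\lambda$ with $3C\lambda^d<1$. There is a test function $f\ge0$ equal to $1$ on $[-\sigma,\sigma]^{\ell-1}$ with $\int f\le(3\sigma)^{\ell-1}<\lambda^{\ell-1}$. By \eqref{eq:limsup}, the correlation is not Poissonian.

If $L=0$, we may let $C\to0$ in \eqref{eq:limsup}. The limit superior is then at least $\lambda^{\ell-1}f(\mathbf 0)$, and $\lambda$ is arbitrary.
\end{proof}

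\section{Proof of Theorem \ref{thm:main}}\label{s:main}

We need badly approximable numbers with convergent denominators that are nearly $d$-th powers. They are supplied by the following case of the folding lemma of Mend\`es France \cite{MF}; see also \cite{PS}.

\begin{lemma}\label{lem:fold}
Let $a/q=[0;c_1,\dots,c_n]$ be in lowest terms, with $n\ge2$ and $c_n\ge2$. Then
\[
\frac aq+\frac{(-1)^n}{2q^2}=[0;c_1,\dots,c_n,1,1,c_n-1,c_{n-1},\dots,c_1].
\]
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $K\ge2$. The numbers $\alpha\in\cB_K\cap[0,1/2]$ satisfying
\begin{equation}\label{eq:extremal}
\liminf_{r\to\infty}r^d\|\alpha r^d\|<\infty\qquad\text{for every }d\ge2
\end{equation}
are dense in $\cB_K\cap[0,1/2]$. The number $\kappa$ is badly approximable and also satisfies \eqref{eq:extremal}.
\end{lemma}

That $\kappa$ has bounded partial quotients is due to Kmo\v{s}ek and Shallit; see \cite{Sh}. We include the short deduction.

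\begin{proof}
Take any word $c_1,\dots,c_n$ in $[K]$ with $n\ge2$ and $c_1,c_n\ge2$. Every non-empty open subset of $\cB_K\cap[0,1/2]$ contains the cylinder set of such a word. Let $a_0/q_0=[0;c_1,\dots,c_n]$.

Lemma \ref{lem:fold} extends the word to a longer one of the same kind, with reduced denominator $2q_0^2$. Iterating, we obtain a number $\alpha$ in the cylinder set, with convergents $a_j/q_j$ satisfying $q_{j+1}=2q_j^2$. Thus $2q_j=b^{2^j}$, where $b=2q_0$.

Put $r=b^{\lceil2^j/d\rceil}$. Then $q_j\mid r^d$ and $r^d\le2b^{d-1}q_j$. Since $|\alpha-a_j/q_j|<q_j^{-2}$,
\[
\|\alpha r^d\|\le r^dq_j^{-2}\le4b^{2d-2}r^{-d}.
\]
This proves the first assertion.

Now start from $3/8=[0;2,1,2]$, so that $b=16$. Every later word has even length, and hence
\[
\alpha=\frac38-\frac1{128}+2\sum_{j\ge2}16^{-2^j}\in2\kappa+\mathbb Q .
\]
Bad approximability is preserved by invertible rational affine maps, so $\kappa$ is badly approximable. Finally, with $q=2^{2^j}$, the number $\kappa$ lies within $2q^{-2}$ of a fraction with denominator $q$. Taking $r=2^{\lceil2^j/d\rceil}$ gives $\|\kappa r^d\|\le2r^dq^{-2}\le2^{2d-1}r^{-d}$.
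\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:gaps}]
Condition \eqref{eq:range} says that $\tau\le d$. Lemma \ref{lem:dense} and Theorem \ref{thm:criterion} therefore give $\kappa\in\cE(d,\ell)$.

For (a), choose $0<\sigma\le1$ with $f\ge f(\mathbf 0)/2$ on $[-\sigma,\sigma]^{\ell-1}$. There are infinitely many $r$ with $\|\kappa r^d\|\le2^{2d-1}r^{-d}$. For these, Lemma \ref{lem:cluster} applies with $M=\lfloor cr^{(d-1)/(d+1)}\rfloor$, where $c=c(d,\sigma)>0$ is small. Then $N=rM\asymp r^{2d/(d+1)}$ and $M\asymp N^{(d-1)/(2d)}$. The lemma gives $R_\ell^N(\cX_\kappa^d,f)\gg M^\ell/N$, which is (a). Its first assertion gives Corollary \ref{cor:gaps}.

For (b), observe that
\[
\Big\{\alpha:\liminf_{r\to\infty}r^\tau\|\alpha r^d\|=0\Big\}=\bigcap_{k\ge1}\bigcup_{r\ge k}\big\{\alpha:r^\tau\|\alpha r^d\|<1/k\big\}
\]
is a $G_\delta$ set. As $\tau<d$, it contains every number satisfying \eqref{eq:extremal}. By Lemma \ref{lem:dense}, it meets $\cB_K\cap[0,1/2]$ in a dense subset. The second part of Theorem \ref{thm:criterion} completes the proof.
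\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{s:dim}

We follow Kaufman's method \cite{Ka2} of multiplying a measure repeatedly by averages of bump functions, here centred at fractions $a/p^d$ with $p$ prime. For part (b) we start from a measure on $\cB_K$. For part (a) we start from Lebesgue measure and delete the neighborhoods of rationals as we go.

Throughout this section $1<\tau\le d$. Fix real numbers $s$ and $\eta$ with
\[
0<s<s_0:=\frac{d+1}{d+\tau}=1-\frac1\ell,\qquad \frac{\tau}{d+\tau}<\eta<1,
\]
and put $\theta:=\min\{1,(d+\tau)\eta-\tau\}>0$. The $s$-energy of a measure $\nu$ on $\T$ is
\[
I_s(\nu):=\iint\|x-y\|^{-s}\rd\nu(x)\rd\nu(y).
\]
A set carrying a non-zero measure of finite $s$-energy has Hausdorff dimension at least $s$.

Fix a smooth $\phi\ge0$ supported in $[-1,1]$ with $\int\phi=1$. For $R\ge2$ let $T=(2R)^\tau$, and let $P\asymp R/\log R$ be the number of primes in $(R,2R]$. Define
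\[
\Phi(x):=\sum_{k\in\Z}T\phi(T(x+k))=\sum_{k\in\Z}\widehat\phi(k/T)e(kx),\qquad
F_R(x):=\frac1P\sum_{R<p\le2R}\Phi(p^dx).
\]
Every $x$ in the support of $F_R$ satisfies
\begin{equation}\label{eq:support}
\|xp^d\|\le p^{-\tau}\quad\text{for some prime }p>R .
\end{equation}

The first lemma shows that multiplication by $F_R$ asymptotically preserves mass and does not increase energy.

\begin{lemma}\label{lem:energy}
There is a $\delta_0\in(s_0,1)$, depending only on $d,\tau,s,\eta$, with the following property. Let $\delta_0\le\delta\le1$, and let $\nu$ be a finite measure on $\T$ with
\begin{equation}\label{eq:hyp}
\nu(J)\ll|J|^\delta\ \text{ for all arcs }J,\qquad \widehat\nu(u)\ll(1+|u|)^{-\eta}\ \text{ for all }u\in\Z .
\end{equation}
Then $\int F_R\rd\nu\to\nu(\T)$ as $R\to\infty$, and $\limsup_{R\to\infty}I_s(F_R\nu)\le I_s(\nu)$.
\end{lemma}

\begin{proof}
For $|u|\le R^d/2$ we have
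\begin{equation}\label{eq:low}
\widehat{F_R\nu}(u)-\widehat\nu(u)=\frac1P\sum_{R<p\le2R}\sum_{k\ne0}\widehat\phi(k/T)\,\widehat\nu(u-kp^d)\ll R^{-d\eta}T^{1-\eta}\ll R^{-\theta}.
\end{equation}
The case $u=0$ gives the first claim.

Put $h_0=R^{-\theta/3}$ and $w(x)=\max\{\|x\|,h_0\}^{-s}$. Then
\begin{equation}\label{eq:split}
\|x\|^{-s}\le w(x)+\|x\|^{-s}\mathbf 1_{\|x\|\le h_0},
\end{equation}
and we estimate the contributions of the two terms separately.

The function $w$ is bounded by $h_0^{-1}$ and has Lipschitz constant at most $h_0^{-2}$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{u}|\widehat w(u)|\ll h_0^{-2},\qquad\sum_{|u|>R^d/2}|\widehat w(u)|\ll h_0^{-2}R^{-d/2}.
\]
For any finite measure $\omega$ we have $\iint w(x-y)\rd\omega(x)\rd\omega(y)=\sum_u\widehat w(u)|\widehat\omega(u)|^2$. The measures $F_R\nu$ have bounded mass. Hence \eqref{eq:low} shows that the first term of \eqref{eq:split} contributes to $I_s(F_R\nu)$ at most
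\begin{equation}\label{eq:far}
I_s(\nu)+O\big(h_0^{-2}(R^{-\theta}+R^{-d/2})\big)=I_s(\nu)+O(R^{-\theta/3}).
\end{equation}

For the second term put $\Delta=R^{-d-\tau}$, and let $J_{p,a}$ be the arc of radius $\Delta$ about $a/p^d$. Then
\begin{equation}\label{eq:majorant}
F_R\ll\frac{R^\tau}{P}\sum_{R<p\le2R}\ \sum_{a\bmod p^d}\mathbf 1_{J_{p,a}} .
\end{equation}
For $\Delta\le h\le1$, let $Z(h)$ count the quadruples $(p,a,p',a')$ with $\|a/p^d-a'/p'^d\|\le3h$. If $p\ne p'$, these differences run exactly once through the multiples of $(pp')^{-d}$ modulo $1$. Such a pair of primes contributes $O(1+hR^{2d})$. A pair with $p=p'$ contributes $O(R^d+hR^{2d})$. Since $R^{-d-1}=\Delta^{s_0}\le h^{s_0}$, we obtain
\[
Z(h)\ll P^2R^{2d}\big(h+R^{-d-1}\log R\big)\ll P^2R^{2d}h^{s_0}\log R .
\]
Now let $0<h\le1$ be arbitrary. By \eqref{eq:majorant} and \eqref{eq:hyp},
\begin{align*}
\iint_{\|x-y\|\le h}F_R(x)F_R(y)\rd\nu(x)\rd\nu(y)
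&\ll\frac{R^{2\tau}}{P^2}\,Z(\max\{h,\Delta\})\,\Delta^\delta\min\{h,\Delta\}^\delta\\
&\ll\Delta^{-2(1-\delta)}h^{s_0}\log R ,
\end{align*}
where for $h<\Delta$ we used $\delta\ge s_0$. Summing over $h=2^{-j}h_0$ with $j\ge0$, the second term of \eqref{eq:split} contributes
\[
\ll R^{2(1-\delta)(d+\tau)-\theta(s_0-s)/3}\log R .
\]
This tends to $0$ when $\delta$ is close enough to $1$. Together with \eqref{eq:far}, it proves the lemma.
\end{proof}

Next we show that $F_R$ gives little weight to well approximable numbers. For an integer $Q\ge1$ and $0<\varepsilon\le1$, define the open set
\[
B(Q,\varepsilon):=\big\{x\in\T:\|x-b/q\|<Q^{-2-\varepsilon}\text{ for some integers }b,q\text{ with }Q<q\le2Q\big\}.
\]

\begin{lemma}\label{lem:prune}
There is a constant $C_0$, independent of $R$, $Q$ and $\varepsilon$, such that
\[
\int_{B(Q,\varepsilon)}F_R(x)\rd x\le C_0Q^{-\varepsilon/4}.
\]
\end{lemma}

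\begin{proof}
Fix a prime $p\in(R,2R]$ and put $m=p^d$ and $\rho=1/(mT)$. Let $J_a$ be the arc of radius $\rho$ about $a/m$. Then
\begin{equation}\label{eq:average}
\int_{B(Q,\varepsilon)}\Phi(mx)\rd x\ll\frac1m\sum_{a\bmod m}\frac{|J_a\cap B(Q,\varepsilon)|}{\rho},
\end{equation}
and it suffices to bound the right-hand side.

Suppose first that $\rho\ge Q^{-2-\varepsilon/2}$. Distinct fractions with denominators at most $2Q$ are at least $1/(4Q^2)$ apart. Thus $J_a$ meets $O(1+Q^2\rho)$ of the arcs making up $B(Q,\varepsilon)$. Each summand in \eqref{eq:average} is then $\ll Q^{-2-\varepsilon}/\rho+Q^{-\varepsilon}\ll Q^{-\varepsilon/2}$.

Suppose instead that $\rho<Q^{-2-\varepsilon/2}$. If $J_a$ meets $B(Q,\varepsilon)$, then
\[
\|aq/m\|\le\sigma:=4Q^{-1-\varepsilon/2}\quad\text{for some }q\in(Q,2Q].
\]
For each $q$, at most $2\sigma m$ residues $a$ satisfy $0<\|aq/m\|\le\sigma$. If $\|aq/m\|=0$, then the reduced denominator of $a/m$ is a power of $p$ not exceeding $2Q$. There are at most $2Q$ such residues in total. Hence \eqref{eq:average} is $\ll Q^{-\varepsilon/2}+Q/m$. Finally, $\tau\le d$ gives $Q^{2+\varepsilon/2}<mT\le2^dm^2$, so that $Q/m\ll Q^{-\varepsilon/4}$.
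\end{proof}

The starting measure for part (b) comes from Queff\'elec and Ramar\'e's refinement of a theorem of Kaufman \cite{Ka1}.

\begin{theorem}[\cite{QR}]\label{thm:QR}
Suppose that $1/2<\delta<\dim_H\cB_K$ and
\[
0<\eta<\frac{\delta(2\delta-1)}{(2\delta+1)(4-\delta)} .
\]
Then $\cB_K$ carries a probability measure satisfying \eqref{eq:hyp}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
In each case we start from a probability measure $\nu_0$ of finite $s$-energy. We construct numbers $R_j\to\infty$ and measures $\nu_j$ such that, for $j\ge0$,
\begin{equation}\label{eq:induct}
\nu_{j+1}\le F_{R_j}\nu_j,\qquad
|\nu_{j+1}(\T)-\nu_j(\T)|\le2^{-j-2},\qquad
I_s(\nu_{j+1})\le I_s(\nu_j)+2^{-j}.
\end{equation}
Let $\nu$ be a weak limit point of such a sequence. It has mass at least $1/2$, and it has finite $s$-energy by lower semicontinuity. Its support therefore has dimension at least $s$.

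The supports of the $\nu_j$ are nested, so each contains that of $\nu$. By \eqref{eq:support}, every $\alpha$ in the support of $\nu$ has $\liminf_r r^\tau\|\alpha r^d\|\le1$. By Theorem \ref{thm:criterion}, it belongs to $\cE(d,\ell)$. Since $s<1-1/\ell$ is arbitrary, it remains to arrange \eqref{eq:induct} with $\nu$ supported on numbers of the required kind.

\emph{Part (b).} As $\tau<d/8$, we may fix $\eta$ with $\tau/(d+\tau)<\eta<1/9$. The upper bound for $\eta$ in Theorem \ref{thm:QR} tends to $1/9$ as $\delta\to1$. Also $\dim_H\cB_K\to1$ as $K\to\infty$, by Jarn\'ik's theorem \cite{Ja}. So for some $K$ and some $\delta\ge\delta_0$, there is a probability measure $\nu_0$ on $\cB_K$ satisfying \eqref{eq:hyp}. Its $s$-energy is finite because $\delta>s$.

Both conditions in \eqref{eq:hyp} survive multiplication by a smooth non-negative function, since such a function is bounded and has rapidly decaying Fourier coefficients. We may thus put $\nu_{j+1}=F_{R_j}\nu_j$, and Lemma \ref{lem:energy} gives \eqref{eq:induct} when $R_j$ is large enough. The limit is supported on $\cB_K$.

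\emph{Part (a).} Take $\eta=2/3$, $\delta=1$ and $\varepsilon_j=1/(j+1)$, and let $\nu_0$ be Lebesgue measure. Each $\nu_j$ will have a density $g_j$ of bounded variation, so \eqref{eq:hyp} holds. We also construct bounds $A_j\ge\sup g_j$ and increasing powers of two $Q_j$ such that
\begin{equation}\label{eq:Q}
C_0A_j\sum_{i\ge0}(2^iQ_j)^{-\varepsilon_j/4}\le2^{-j-3}.
\end{equation}
Start with $A_0=1$ and a large $Q_0$.

Given $g_j$, $A_j$ and $Q_j$, use Lemma \ref{lem:energy} to choose $R_j\ge j+2$ with
\[
\Big|\int F_{R_j}\rd\nu_j-\nu_j(\T)\Big|\le2^{-j-3},\qquad I_s(F_{R_j}\nu_j)\le I_s(\nu_j)+2^{-j}.
\]
Put $A_{j+1}=A_j\sup F_{R_j}$, and choose a power of two $Q_{j+1}>Q_j$ satisfying \eqref{eq:Q} at the index $j+1$. Let $U_j$ be the union of the sets $B(Q,\varepsilon_j)$ over the powers of two $Q\in[Q_j,Q_{j+1})$. It is a finite union of open arcs. Set
\[
g_{j+1}:=g_jF_{R_j}\mathbf 1_{\T\setminus U_j}.
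\]
Deleting $U_j$ cannot increase the energy. By Lemma \ref{lem:prune} and \eqref{eq:Q}, it removes mass at most $2^{-j-3}$. Hence \eqref{eq:induct} holds.

The support of $\nu$ avoids every $U_j$. Its points therefore satisfy $\|\alpha-b/q\|\ge q^{-2-\varepsilon_j}$ for all integers $b$ and all $q\in(Q_j,Q_{j+1}]$. As $\varepsilon_j\to0$, they are Diophantine.
\end{proof}

\end{document}
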